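\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathsf{m}}
\newcommand{\psind}{\boldsymbol{\rho_0}}
\newcommand{\hind}{\mathbf{h_0}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dP}{\mathrm{dP}_6}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Lie}{\mathrm{Lie}}
\DeclareMathOperator{\ord}{ord}

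\begin{document}

\title[A harmonic Mukai inequality]{A harmonic Mukai inequality for Hamiltonian GKM spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every positive Hamiltonian GKM space satisfies a strengthening of the generalised Mukai inequality, in which the least Chern number of an invariant sphere is replaced by a harmonic mean over all invariant spheres. Equality holds exactly when the GKM graph comes from a product of projective spaces of arbitrary dimensions and del Pezzo surfaces of degree six. No monotonicity or K\"ahler assumption is needed.

This removes the hypotheses of large pseudoindex and of a special vertex from recent theorems of Holmes, and it determines all extremal graphs for the generalised symplectic Mukai inequality. The proof averages, over the GKM graph, the pole orders of the eigenvalues of equivariant quantum multiplication. We deduce sharp inequalities for Fano manifolds with GKM actions and for reflexive Delzant polytopes.
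\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We bound the second Betti number of a Hamiltonian GKM space by the Chern numbers of its invariant spheres, and we determine when the bound is attained.

The prototype of such a bound is the \emph{generalised Mukai conjecture} \cite{Muk,BCDD}. If $X$ is a Fano manifold of complex dimension $n$ and $\rho$ is the least anticanonical degree of a rational curve on $X$, it predicts
\begin{equation}\label{eq:mukai}
b_2(X)(\rho-1)\le n,
\end{equation}
with equality only for powers of $\CP^{\rho-1}$. Wi\'sniewski \cite{Wis} treated large $\rho$. Casagrande \cite{Cas} settled the toric case, where she also showed that $b_2(X)\le 2n$ whatever the value of $\rho$. See \cite{GHP} for spherical varieties and \cite{HN} for Gorenstein toric varieties. A proof of the conjecture for all Fano manifolds is given in the recent preprint \cite{OAI}, and Li \cite{Li} builds on it to classify the case where the two sides differ by one.

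Caviedes Castro, Pabiniak and Sabatini \cite{CPS} raised the same question for symplectic manifolds. For Hamiltonian GKM spaces, Holmes \cite[Theorems 1.1 and 1.2]{Hol} proved \eqref{eq:mukai} in two situations. The first is $\rho\ge (n+2)/2$, where he also identified the extremal graphs. The second is the presence of a \emph{special vertex}, that is, a fixed point whose invariant spheres generate the whole cone of curves.

\textbf{Spaces.} A \emph{Hamiltonian GKM space} $(X,\omega,T)$ is a closed connected symplectic manifold, of dimension $2n>0$, on which a compact torus $T$ acts effectively and in a Hamiltonian way, with finitely many fixed points and pairwise linearly independent weights at each of them. Its \emph{GKM graph} $\G$ has the set $V$ of fixed points as vertices and the set $E$ of invariant $2$-spheres as edges. The \emph{magnitude} $\m(e)$ of an edge is the integral of $c_1(TX)$ over its sphere. Following \cite{CK}, the space is \emph{positive} if all magnitudes are positive. This is the case, for instance, when $[\omega]=c_1(TX)$.

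\textbf{Indices.} The \emph{pseudoindex} $\psind(X,\omega)$ is the infimum of $c_1(TX)$ over embedded symplectic spheres. It is at most the \emph{equivariant pseudoindex} $\psind(\G):=\min_e\m(e)$ of \cite{Cha}. For a positive space we introduce a still larger quantity. Put
\[
\tau(1):=2,\qquad \tau(m):=\frac1{m-1}\quad(m\ge2),
\]
and define the \emph{harmonic index} $\hind(\G)$ by
\[
\frac{1}{\hind(\G)-1}=\frac1{|E|}\sum_{e\in E}\tau(\m(e)).
\]
Thus $\hind(\G)-1$ is the harmonic mean of the numbers $\max\{\m(e)-1,\frac12\}$, and
\begin{equation}\label{eq:indices}
\hind(\G)\ge\max\{\psind(\G),\tfrac32\}.
\end{equation}
By comparison, the arithmetic mean of the magnitudes is determined by the Betti numbers \cite{GHS}.

\textbf{Methods.} As in \cite{Hol}, the input from Gromov--Witten theory is that the localisation formula of \cite{LS,Hir} sums to a polynomial in the equivariant parameters. We organise this formula in the manner of Givental \cite{Giv}, which attaches a power series $F_v$ to each fixed point $v$. The derivatives of $F_v$ give eigenvalues of quantum multiplication by divisors. The idea of extracting a basis of curve classes of small total degree from such eigenvalues is due to \cite{OAI}, although we use no result of that paper. Our argument shows that a pole of a leading coefficient at one end of an edge is compensated by a zero at the other end, with at most one exception at each end, and then sums over the graph.

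\subsection{Main results}

Let $\dP$ be the toric del Pezzo surface of degree six, the blowup of $\CP^2$ at its three fixed points. We say that $\G$ is \emph{modelled on} a toric manifold $Y$ if it is isomorphic to a projection of the GKM graph of $Y$ (see Definition~\ref{def:model}).

\begin{theorem}\label{thm:main}
Let $(X,\omega,T)$ be a positive Hamiltonian GKM space of dimension $2n$. Then
\[
b_2(X)\,(\hind(\G)-1)\le n,
\]
or equivalently
\begin{equation}\label{eq:main}
b_2(X)\le\frac{2}{|V|}\sum_{e\in E}\tau(\m(e)).
\end{equation}
Equality holds if and only if $\G$ is modelled on a product
\begin{equation}\label{eq:Y}
Y=\CP^{n_1}\times\dots\times\CP^{n_k}\times(\dP)^l,\qquad k,l\ge0,\quad n_i\ge1.
\end{equation}
In that case there is a ring isomorphism $H^*(X;\ZZ)\cong H^*(Y;\ZZ)$ preserving Chern classes.
\end{theorem}

The gain over \eqref{eq:mukai} can be a factor of order $n$. For the blowup of $\CP^n$ at a point, $n\ge3$, inequality \eqref{eq:mukai} reads $b_2\le n$, whereas \eqref{eq:main} reads $b_2\le 2+\frac1{n(n-2)}$. For the space without a special vertex in \cite[\S7.2.2]{Hol}, which has $b_2=3$, the two bounds are $5$ and $11/3$.

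\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:main} is optimal in three respects.
\begin{enumerate}
\item No value of $\tau$ can be lowered. Indeed, equality holds for $\CP^{m-1}$, whose edges all have magnitude $m$, and for $\dP$, whose edges all have magnitude $1$.
\item Magnitude zero cannot be allowed, whatever value is assigned to $\tau(0)$. The barycentric subdivision of the boundary of $[-1,1]^n$ spans the fan of a projective toric manifold. Its magnitudes are non-negative because the cube is convex, and it has $b_2=3^n-1-n$. The right side of \eqref{eq:main} would be at most a constant times $n$.
\item Equality does not determine the homotopy type. Goertsches, Konstantis and Zoller \cite{GKZ} constructed a Hamiltonian GKM space whose graph is modelled on $\CP^3\times\CP^1$ and which is not homotopy equivalent to this product. We do not address whether the extra assumption $[\omega]=c_1(TX)$ would force $X$ to be symplectomorphic to $Y$.
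\end{enumerate}
\end{remark}

\subsection{Corollaries and polytopes}

Through \eqref{eq:indices}, Theorem~\ref{thm:main} contains the generalised symplectic Mukai inequality for all Hamiltonian GKM spaces and the GKM form of Casagrande's bound. It also gives their equality cases and controls the spaces that come close to equality.

\begin{corollary}\label{cor:mukai}
Let $(X,\omega,T)$ be a Hamiltonian GKM space of dimension $2n$, and put $\rho=\psind(\G)$.
\begin{enumerate}
\item We have $b_2(X)(\rho-1)\le n$, and hence $b_2(X)(\psind(X,\omega)-1)\le n$. Equality holds in the first inequality if and only if $\rho\ge2$ and $\G$ is modelled on $(\CP^{\rho-1})^{b_2(X)}$.
\item If $X$ is positive, then $b_2(X)\le2n$. Equality holds if and only if $n$ is even and $\G$ is modelled on $(\dP)^{n/2}$.
\item If $X$ is positive, then the average number of edges of magnitude greater than $\rho$ at a vertex is at most $\rho\,(n-b_2(X)(\rho-1))$ when $\rho\ge2$, and at most $2n-b_2(X)$ when $\rho=1$.
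\end{enumerate}
\end{corollary}

In the algebraic category, equality determines the variety itself.

\begin{corollary}\label{cor:alg}
Let $X$ be a Fano manifold on which an algebraic torus acts with finitely many fixed points and finitely many one-dimensional orbits. Then \eqref{eq:main} holds, with equality if and only if $X$ is isomorphic to a product \eqref{eq:Y}.
\end{corollary}

Already for toric manifolds we obtain a refinement of the smooth case of \cite[Theorem 1]{Cas}.

\begin{corollary}\label{cor:poly}
Let $\Delta\subset\RR^n$ be a reflexive Delzant polytope with $f_0$ vertices and $f_{n-1}$ facets, and let $L(e)$ be the affine length of an edge $e$. Then
\[
f_0\,(f_{n-1}-n)\le 2\sum_e\tau(L(e)).
\]
Equality holds if and only if $\Delta$ is $\mathrm{GL}_n(\ZZ)$-equivalent to a product of reflexive Delzant simplices and hexagons.
\end{corollary}

\subsection{Overview of technical results}

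Write $F_v=\sum_\beta N_{v,\beta}q^\beta$. The coefficient $N_{v,\beta}$ is a rational function of the equivariant parameters of degree $1-\int_\beta c_1(TX)$. We prove the following.
\begin{enumerate}
\item The poles of $N_{v,\beta}$ lie along the weights of those edges at $v$ whose class is at most $\beta$. When $\beta$ is the class of an edge at $v$, there is a simple pole along its weight (Proposition~\ref{prop:poles}).
\item The equivariant quantum cohomology ring is an integral domain. As a consequence, the exponents of each $F_v$ span $H_2(X;\QQ)$ (Theorem~\ref{thm:domain}).
\item Let $\B_v$ be the basis chosen greedily from these exponents. Then the sum of $\int_\beta c_1(TX)-1$ over $\beta\in\B_v$ is at most $n$ on average over $v$, and the underlying inequality survives any non-increasing reweighting by degree (Theorem~\ref{thm:average}).
\end{enumerate}
The bases $\B_v$ take over the role of the special vertex. They exist at every vertex, but their elements need not be classes of single edges.

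\subsection{Structure of the paper}

We fix notation in \S\ref{sec:gkm}. The series $F_v$ are constructed in \S\ref{sec:GW} and compared along edges in \S\ref{sec:comb}. The inequality is proved in \S\ref{sec:ineq} and its equality case in \S\ref{sec:eq}. The corollaries are deduced in \S\ref{sec:cor} and \S\ref{sec:poly}.

\section{GKM theory}\label{sec:gkm}

The facts in this section are standard; see \cite{GKM,GZ} and \cite[\S2]{Hol}.

\subsection{The GKM graph}

The graph $\G$ is simple, connected and $n$-regular, so $2|E|=n|V|$. Let $E_v$ be the set of oriented edges starting at $v$. For $e=vw\in E_v$ we write $\bar e=wv$ for the reversed edge, $[e]\in H_2(X;\ZZ)$ for the class of its sphere, and $\alpha(e)\in\Lie(T)^\vee$ for the tangent weight of that sphere at $v$. Then $\alpha(\bar e)=-\alpha(e)$, and the weights at each vertex span $\Lie(T)^\vee$.

For $\beta\in H_2(X;\ZZ)$ put $\m(\beta)=\int_\beta c_1(TX)$. We write $\gamma\le\beta$ if $\beta-\gamma$ is a sum of edge classes, possibly empty. An edge class is \emph{irreducible} if it is not a sum of two or more edge classes.

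For generic $\xi\in\Lie(T)$, the $\xi$-component of the moment map is a Morse function with even indices. It shows that $H_*(X;\ZZ)$ is torsion-free, that the edge classes generate $H_2(X;\ZZ)$, and that $b_{2k}(X)$ is the number of vertices at which exactly $k$ weights are negative on $\xi$. In particular, \emph{exactly one vertex has all its weights positive on $\xi$}.

\begin{definition}\label{def:model}
Let $Y$ be a projective toric manifold with torus $T_Y$ and weights $\alpha_Y$. The graph $\G$ is \emph{modelled on $Y$} if its underlying graph can be identified with that of $Y$ so that $\alpha=\psi\circ\alpha_Y$ for some linear surjection $\psi\colon\Lie(T_Y)^\vee\to\Lie(T)^\vee$.
\end{definition}

\subsection{Equivariant cohomology}

Let $S=H_T^*(\mathrm{point};\QQ)$, graded so that weights have degree one, and let $K$ be its field of fractions. For a weight $\alpha$, let $\ord_\alpha$ be the $\alpha$-adic valuation on $K$. Put $\Pi_v=\prod_{e\in E_v}\alpha(e)$.

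The ring $H:=H_T^*(X;\QQ)$ is a free $S$-module with $H\otimes_S\QQ=H^*(X;\QQ)$, and the $S$-valued pairing $\int_Xxy=\sum_vx|_v\,y|_v/\Pi_v$ is perfect. Restriction to the fixed points gives
\begin{equation}\label{eq:gkm}
H\cong\{(x|_v)\in S^V:\ \alpha(vw)\text{ divides }x|_v-x|_w\text{ for every edge }vw\}.
\end{equation}
The class $\Th_v$ restricts to $\Pi_v$ at $v$ and to zero elsewhere. For every edge $vw$,
\begin{equation}\label{eq:thom}
\Th_v-\Th_w\in\alpha(vw)H.
\end{equation}
For $D\in H^2_T(X;\QQ)$, localisation on a sphere gives
\begin{equation}\label{eq:divisor}
D|_v-D|_w=(D\cdot[vw])\,\alpha(vw).
\end{equation}
For the equivariant first Chern class this becomes
\begin{equation}\label{eq:magnitude}
\sum_{e\in E_v}\alpha(e)-\sum_{e\in E_w}\alpha(e)=\m(vw)\,\alpha(vw).
\end{equation}
Summing \eqref{eq:divisor} along a closed path $e_1,\dots,e_k$ yields
\begin{equation}\label{eq:loop}
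\sum_{i=1}^k\alpha(e_i)\otimes[e_i]=0\quad\text{in }\Lie(T)^\vee\otimes H_2(X;\RR).
\end{equation}
The three weights of a triangle are pairwise independent. Hence \eqref{eq:loop} shows that \emph{the edges of a triangle have proportional classes}.

\section{Equivariant Gromov--Witten theory}\label{sec:GW}

From here until the end of \S\ref{sec:eq}, the space $X$ is positive and $r=b_2(X)$.

The classes that are positive on all edges form an open cone containing $c_1(TX)$. We can therefore choose a basis $D_1,\dots,D_r$ of $H^2(X;\QQ)$ consisting of integral classes in this cone whose sum is a multiple of $c_1(TX)$. We embed $H_2(X;\ZZ)$ in $\ZZ^r$ by $\beta\mapsto(D_i\cdot\beta)_i$, write $q^\beta=\prod_iq_i^{D_i\cdot\beta}$, and abbreviate $K[[q_1,\dots,q_r]]$ to $K[[q]]$. For a degree two class $D$, let $\partial_D$ be the linear combination of the operators $q_i\partial/\partial q_i$ with $\partial_Dq^\beta=(D\cdot\beta)q^\beta$.

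\subsection{Localisation formula}

By a \emph{tree} we mean a finite tree $\Gamma$ with a graph map to $\G$ and a degree $d\ge1$ on each edge. Its class $[\Gamma]$ is the sum of the classes $d[e]$, where $e$ is the image of an edge of degree $d$. A tree may carry \emph{legs}, each attached to a vertex and labelled by a class $x\in H$.

If a vertex $u$ of $\Gamma$ lies over $v$, then an edge at $u$ of degree $d$ lying over $e\in E_v$ has \emph{parameter} $d/\alpha(e)$ at $u$. Legs have parameter $0$ unless stated otherwise. Let $k_u$ be the number of edges and legs at $u$, and let $s_u$ be the sum of their parameters. The \emph{contribution} of $\Gamma$ is
\begin{equation}\label{eq:cont}
\frac1{|\mathrm{Aut}\,\Gamma|}\prod_{\text{edges}}\kappa(e,d)\ \prod_{\text{vertices }u}\Big(\frac{s_u^{\,k_u-3}}{\Pi_u}\prod_{\text{legs $x$ at $u$}}x|_u\Big),
\end{equation}
where $\Pi_u$ and $x|_u$ refer to the image of $u$ in $V$. To define the edge factor, let $e=vw$ and $\alpha=\alpha(e)$. Splitting the normal bundle of the sphere, write the other weights at $v$ and $w$ as $\alpha_i$ and $\alpha_i-a_i\alpha$, with $a_i\in\ZZ$. Then
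\[
\kappa(e,d)=\frac{(-1)^{d+1}d^{2d+1}\,\Pi_v\Pi_w}{(d!)^2\,\alpha^{2d+2}}\ \prod_{i=1}^{n-1}\frac{\prod_{da_i<j<0}(\alpha_i-j\alpha/d)}{\prod_{0\le j\le da_i}(\alpha_i-j\alpha/d)}.
\]
This is non-zero and independent of the orientation of $e$. Since $\m(e)=2+\sum a_i$ and no $\alpha_i$ is proportional to $\alpha$, we have
\begin{equation}\label{eq:kappa}
\deg\kappa(e,d)=n-1-d\,\m(e),\qquad \ord_\alpha\kappa(e,1)=-2.
\end{equation}

The next theorem is due to Liu and Sheshmani \cite{LS} for algebraic spaces and to Hirschi \cite{Hir} for Hamiltonian ones. It is the formula recalled in \cite[\S3.2]{Hol}, with the factors attached to flags absorbed into $\kappa$.

\begin{theorem}\label{thm:loc}
For $\beta\ne0$ and $x_1,\dots,x_k\in H$, the genus zero equivariant Gromov--Witten invariant $GW^\beta(x_1,\dots,x_k)$ is the sum of the contributions of all trees of class $\beta$ with legs $x_1,\dots,x_k$. In particular, this sum lies in $S$.
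\end{theorem}

We will use the following \emph{leg rule}, which is immediate from \eqref{eq:cont}. Attaching one more leg $x$ to $\Gamma$ in all possible ways multiplies the contribution by $\sum_ux|_u\,s_u$. If all legs have parameter $0$, this factor is $0$ for $x=1$. By \eqref{eq:divisor}, it is $D\cdot[\Gamma]$ for $x=D\in H_T^2(X;\QQ)$.

\subsection{Vertex potentials}

The resummation in this subsection is Givental's \cite{Giv}. In his language, $F_v$ is the quantum part of a canonical coordinate; see also \cite{Mil} for GKM manifolds. We give the derivation so that everything rests on Theorem~\ref{thm:loc}.

A \emph{branch at $v$} is a tree $B$ with a distinguished leaf that lies over $v$ and has no leg attached to it. Let $t_B$ be the parameter of the edge at that leaf. Let $b_B$ be $q^{[B]}$ times \eqref{eq:cont}, where the factor of the distinguished leaf is omitted and automorphisms must fix that leaf. With $B_1,\dots,B_k$ running over branches at $v$ without legs, define
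\begin{align*}
F_v&=\sum_{k\ge1}\frac1{k!}\sum_{B_1,\dots,B_k}b_{B_1}\cdots b_{B_k}\,(t_{B_1}+\dots+t_{B_k})^{k-1}=:\sum_\beta N_{v,\beta}\,q^\beta,\\
M_{v,j}(t)&=\sum_{k\ge0}\frac1{k!}\sum_{B_1,\dots,B_k}b_{B_1}\cdots b_{B_k}\,(t+t_{B_1}+\dots+t_{B_k})^{k-j}\qquad(j=0,1).
\end{align*}
We call $F_v\in K[[q]]$ the \emph{potential} at $v$. It is a sum over trees with at least one edge and with a root over $v$.

Put $g(y)=\sum_Bb_B\exp(t_By)$. For $k\ge1$, the inner sums above are derivatives at $y=0$ of $g(y)^k$ and of $\exp(ty)g(y)^k$. The Lagrange inversion formula therefore gives $F_v=g(F_v)$ and
\begin{equation}\label{eq:lagrange}
M_{v,0}(t)=A_v\exp(tF_v),\qquad M_{v,1}(t)=\frac{\exp(tF_v)}{t},\qquad\text{where }A_v=\frac1{1-g'(F_v)}.
\end{equation}

Let $\ell$ be a leg with label $x$ and any parameter. An \emph{$\ell$-branch at $v$} is either a branch at $v$ whose only leg is $\ell$, or the leg $\ell$ itself. In the second case $b_B=x|_v$, and $t_B$ is the parameter of $\ell$. Define
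\[
p_v(\ell)=\sum_{\ell\text{-branches }B}b_B\,M_{v,0}(t_B)=A_v\sum_{\ell\text{-branches }B}b_B\exp(t_BF_v).
\]
We denote a leg of parameter $0$ by its label, and we extend $p_v$ linearly over $K[[q]]$.

Let $\langle\ell_1,\dots,\ell_k\rangle$ be the sum of $q^{[\Gamma]}$ times \eqref{eq:cont} over all trees with the given legs, including trees with one vertex. A tree with three legs has a unique vertex that separates them from one another. Cutting at that vertex and using \eqref{eq:lagrange}, we find
\begin{equation}\label{eq:three}
\langle\ell_1,\ell_2,\ell_3\rangle=\sum_{v\in V}\frac{p_v(\ell_1)\,p_v(\ell_2)\,p_v(\ell_3)}{\Pi_vA_v^2}.
\end{equation}
By Theorem~\ref{thm:loc}, the rule $\int_X(x*y)y'=\langle x,y,y'\rangle$ defines an $S[[q]]$-bilinear product on $QH:=H\otimes_SS[[q]]$. This is the equivariant quantum product.

\begin{proposition}\label{prop:char}
The maps $p_v$ combine to an injective homomorphism of unital rings $QH\to K[[q]]^V$. The constant term of $p_v(x)$ is $x|_v$ for $x\in H$, and
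\[
p_v(D)=D|_v+\partial_DF_v\qquad\text{for }D\in H_T^2(X;\QQ).
\]
\end{proposition}

\begin{proof}
The series $p_v(x)-x|_v$ arises from the rooted trees in $F_v$ by attaching the leg $x$ in all possible ways. The leg rule gives $p_v(1)=1$ and the formula for $p_v(D)$. Looking at constant terms, we see that $(p_v)_v\colon H\otimes_SK[[q]]\to K[[q]]^V$ is bijective.

The leg rule also gives $\langle x,y,1\rangle=\int_Xxy$. Applying \eqref{eq:three} twice, we obtain
\[
\sum_v\frac{p_v(x*y)\,p_v(y')}{\Pi_vA_v^2}=\int_X(x*y)y'=\sum_v\frac{p_v(x)\,p_v(y)\,p_v(y')}{\Pi_vA_v^2}
\]
for all $y'$. Hence $p_v(x*y)=p_v(x)p_v(y)$.
\end{proof}

\subsection{Poles of the potentials}

Individual trees have many poles. The next result says that nearly all of them cancel in $F_v$, and that each edge at $v$ leaves a pole which does not cancel.

\begin{proposition}\label{prop:poles}
Let $v\in V$.
\begin{enumerate}
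\item If $N_{v,\beta}\neq0$, then it is homogeneous of degree $1-\m(\beta)$, and $\beta\ge[e]$ for some $e\in E_v$.
\item $N_{v,\beta}$ lies in the ring $S[\alpha(e)^{-1}:e\in E_v,\ [e]\le\beta]$.
\item For every $e\in E_v$ we have $\ord_{\alpha(e)}N_{v,[e]}=-1$. In particular, $N_{v,[e]}\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from the definition of $F_v$ by counting degrees with \eqref{eq:kappa}.

For the other parts, let $z$ be an indeterminate and let $\ell$ be a leg with label $\Th_v$ and parameter $1/z$. For $x\in H$ put $\sigma(x)=z^{-1}\langle\ell,x\rangle$, and extend $\sigma$ linearly over $S[[q]]$. Cutting each tree at the vertex that carries $\ell$ gives
\begin{equation}\label{eq:sigma}
\sigma(x)=\frac1z\sum_Bb_B\,M_{v,1}\Big(\frac1z+t_B\Big)=\exp(F_v/z)\sum_B\frac{b_B\exp(t_BF_v)}{1+t_Bz},
\end{equation}
where $B$ runs over the $x$-branches at $v$. Each coefficient of $\sigma(x)$ is a rational function of $z$. By the middle expression, the expansion at $z=\infty$ has the form $\sum_{k\ge0}\sigma_k(x)z^{-k}$, where $\sigma_0(x)=x|_v$ and the series $\sigma_k(x)\in K[[q]]$ have no constant term for $k\ge1$.

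\textit{Claim: $\sigma_k(x)\in S[[q]]$ for all $k\ge 0$ and $x\in H$.}

\textit{Proof of Claim:} Let $D$ be the equivariant first Chern class. Since $\ell$ has parameter $1/z$, the leg rule gives
\[
\langle\ell,x,1\rangle=\sigma(x),\qquad\langle\ell,x,D\rangle=(D|_v+z\partial_D)\sigma(x).
\]
By \eqref{eq:three} and Proposition~\ref{prop:char}, we have $\langle\ell,x,D\rangle=\langle\ell,D*x,1\rangle$. Hence
\[
\partial_D\sigma_{k+1}(x)=\sigma_k(D*x)-D|_v\,\sigma_k(x).
\]
As $D*x\in QH$ and $D$ is positive on all edges, the Claim follows by induction on $k$.

Write $\sigma(1)=\sum_\beta J_\beta(z)q^\beta$, so that $J_0=1$, and write $\log\sigma(1)=\sum_\beta L_\beta(z)q^\beta$. Then $L_\beta-J_\beta$ is a polynomial over $\QQ$ in the $J_\gamma$ with $\gamma\le\beta$ and $\gamma\ne\beta$. The last sum in \eqref{eq:sigma} is regular at $z=0$, so
\begin{equation}\label{eq:log}
L_\beta(z)=N_{v,\beta}/z+(\text{regular at }z=0).
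\end{equation}
On the other hand, the definition of $M_{v,1}$ and the middle expression in \eqref{eq:sigma} give, for $\beta\neq0$,
\begin{equation}\label{eq:partial}
J_\beta(z)=\sum_{[B]=\beta}\frac{q^{-\beta}b_B}{1+t_Bz}+(\text{polynomial in }1/z).
\end{equation}
Here $B$ runs over branches at $v$ with a single leg, labelled $1$. Each $t_B$ equals $d/\alpha(e)$ for some $e\in E_v$ and $d\ge1$ with $d[e]\le\beta$. Multiplying $J_\beta$ by a power of $z$ and by the corresponding factors $dz+\alpha(e)$ produces an element of $K[z]$. By the Claim, its coefficients lie in $S$. Thus
\begin{equation}\label{eq:denominators}
J_\beta\in S\big[z,\ z^{-1},\ (dz+\alpha(e))^{-1}:e\in E_v,\ d\ge1,\ d[e]\le\beta\big],
\end{equation}
and $L_\beta$ lies in the same ring. Expanding at $z=0$ and using \eqref{eq:log} proves (2).

For (3), let $e=vw$, $\alpha=\alpha(e)$ and $Q(z)=z(z+\alpha)L_{[e]}(z)$. Let $O'$ be the localisation of $S[z]$ at the prime ideal $(\alpha,z)$. The factors $dz+\alpha(e')$ with $e'\in E_v\setminus\{e\}$ are units in $O'$. Among the $J_\gamma$ with $\gamma\le[e]$, a factor $dz+\alpha$ can occur in the denominator only for $\gamma=[e]$ and $d=1$, and then only once. Hence $Q\in O'[z^{-1}]$, and \eqref{eq:log} improves this to $Q\in O'$. It follows that $Q(0)$ and $Q(-\alpha)$ lie in $S_{(\alpha)}$ and are congruent modulo $\alpha$.

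The pole of $L_{[e]}$ at $z=-\alpha$ comes from a single branch in \eqref{eq:partial}, namely the edge $e$ with degree one and with the leg over $w$. It has $q^{-[e]}b_B=-\alpha\,\kappa(e,1)/\Pi_w$. Therefore $Q(-\alpha)=\alpha^3\kappa(e,1)/\Pi_w$, which has order $0$ by \eqref{eq:kappa}. So $Q(0)=\alpha N_{v,[e]}$ has order $0$ as well.
\end{proof}

\section{Curve class combinatorics}\label{sec:comb}

\subsection{Conjugate eigenvalues along an edge}

Fix an edge $e=vw$. Let $O=S_{(\alpha(e))}$ be the valuation ring of $\ord_{\alpha(e)}$, and let $R=O[[q]]$. The ring $R$ is regular local, hence integrally closed. Choose $D_0\in H_T^2(X;\QQ)$ with $D_0\cdot[e]=1$, and put $P_v=p_v(D_0)$ and $P_w=p_w(D_0)$. By \eqref{eq:divisor}, the series $P_v-P_w$ has constant term $\alpha(e)$. Proposition~\ref{prop:poles} gives
\begin{equation}\label{eq:P}
P_v\equiv q^{[e]}\big(N_{v,[e]}+\text{terms of positive degree in }q\big)\pmod R,\qquad N_{v,[e]}\notin O,
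\end{equation}
and likewise for $P_w$.

\begin{lemma}\label{lem:block}
The series $P_v$ and $P_w$ are the two roots of a monic quadratic polynomial over $R$. For each $x\in QH$ there are $a,b\in R$ with
\[
p_v(x)=a+bP_v,\qquad p_w(x)=a+bP_w.
\]
\end{lemma}

\begin{proof}
No edge at $v$ or $w$ other than $e$ has weight proportional to $\alpha(e)$. By \eqref{eq:gkm}, the tuple equal to $1$ at $v,w$ and to $0$ elsewhere is therefore an idempotent of $H\otimes_SO$. The summand it defines is free over $O$, with basis the images of $1$ and $D_0$.

The algebra $(H\otimes_SR,*)$ is complete with respect to $(q_1,\dots,q_r)$, so this idempotent lifts to an idempotent $\varepsilon$ of it. By Nakayama's lemma, the summand defined by $\varepsilon$ is generated over $R$ by $\varepsilon$ and $\varepsilon*D_0$. The elements $p_v(\varepsilon)$ and $p_w(\varepsilon)$ are idempotents of $K[[q]]$ with constant term $1$, so both equal $1$. Writing $\varepsilon*x=a\varepsilon+b\,\varepsilon*D_0$ proves the second assertion. The first is the case $x=D_0*D_0$, since $P_v\ne P_w$.
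\end{proof}

\begin{theorem}\label{thm:domain}
Each $p_v\colon QH\to K[[q]]$ is injective, so $QH$ is an integral domain. For each $v$, the classes $\beta$ with $N_{v,\beta}\ne0$ span $H_2(X;\QQ)$.
\end{theorem}

\begin{proof}
Let $e=vw$ be an edge. The series $P_v$ is integral over $R$ and does not lie in $R$, by \eqref{eq:P}. So it does not lie in the fraction field of $R$. If $p_v(x)=a+bP_v$ vanishes, then $a=b=0$, and hence $p_w(x)=0$. As $\G$ is connected, all the maps $p_v$ have the same kernel. This kernel is zero by Proposition~\ref{prop:char}.

A non-zero $D\in H^2(X;\QQ)$ has an equivariant lift with $D|_v=0$. Then $\partial_DF_v=p_v(D)\ne0$, so $D$ does not vanish on all exponents of $F_v$.
\end{proof}

\subsection{Leading bases}

Let $\prec$ be the graded lexicographic order on $\ZZ^r$. It is compatible with addition and well-orders the monomials in $q$. By our choice of $D_1,\dots,D_r$, classes in $H_2(X;\ZZ)$ satisfy
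\[
\gamma\le\beta\ \Longrightarrow\ \gamma\preceq\beta\ \Longrightarrow\ \m(\gamma)\le\m(\beta).
\]
The \emph{leading term} of a non-zero series is its term with the smallest exponent.

\begin{definition}
The \emph{leading basis} $\B_v$ consists of those exponents of $F_v$ which are not linear combinations of smaller exponents of $F_v$. For $\beta\in\B_v$ and $e\in E_v$, put
\[
o_e(\beta)=\ord_{\alpha(e)}N_{v,\beta}.
\]
For non-zero $D\in H^2(X;\QQ)$, let $\nu_v(D)$ be the leading exponent of $\partial_DF_v$.
\end{definition}

By Theorem~\ref{thm:domain}, $\B_v$ is a basis of $H_2(X;\QQ)$. The class $\nu_v(D)$ is the smallest element of $\B_v$ on which $D$ does not vanish.

\begin{lemma}\label{lem:edge}
Let $e=vw$ be an edge and let $D\ne0$ satisfy $D\cdot[e]=0$. Put $\beta=\nu_v(D)$ and $\gamma=\nu_w(D)$, and assume $\gamma\preceq\beta$. Then $o=o_e(\beta)$ and $o'=o_{\bar e}(\gamma)$ have the following properties.
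\begin{enumerate}
\item $o'\ge0$ and $o+o'\ge0$.
\item If $o<0$, then $\beta\succeq\gamma+[e]$.
\item If $o'=0$, then $\beta=\gamma$. If $o'=1$, then $\beta\preceq\gamma+[e]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:divisor}, we can lift $D$ so that $D|_v=D|_w=0$. Write $p_v(D)=a+bP_v$ and $p_w(D)=a+bP_w$ as in Lemma~\ref{lem:block}. The leading terms of these series are non-zero rational multiples of $N_{v,\beta}q^\beta$ and $N_{w,\gamma}q^\gamma$. Their product is symmetric in $P_v$ and $P_w$, so it lies in $R$. This gives $o+o'\ge0$.

Their difference is $b(P_v-P_w)$, so $b$ has no exponent smaller than $\gamma$. By \eqref{eq:P}, all coefficients of $p_v(D)$ and $p_w(D)$ at exponents smaller than $\gamma+[e]$ then lie in $O$. This proves $o'\ge0$ and (2).

For (3), we may assume $\gamma\prec\beta$. Then the leading term of $b$ is a non-zero rational multiple of $N_{w,\gamma}q^\gamma/\alpha(e)$. Since $b\in R$, we get $o'\ge1$. If $o'=1$, the leading coefficient of $b$ is a unit of $O$. By \eqref{eq:P}, the coefficient of $q^{\gamma+[e]}$ in $p_v(D)$ then does not lie in $O$. In particular it is non-zero, so $\beta\preceq\gamma+[e]$.
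\end{proof}

For $e\in E_v$, let $\beta_e$ be the largest element of $\B_v$ that occurs in the expansion of $[e]$ in the basis $\B_v$.

\begin{lemma}\label{lem:match}
Let $e=vw$ be an edge.
\begin{enumerate}
\item If $[e]\in\B_v$, then $\beta_e=[e]$ and $o_e(\beta_e)=-1$. Otherwise $o_e(\beta_e)\ge0$.
\item There is a bijection between $\B_v\setminus\{\beta_e\}$ and $\B_w\setminus\{\beta_{\bar e}\}$ in which each pair has the form $(\nu_v(D),\nu_w(D))$ for some $D\ne0$ with $D\cdot[e]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first case of (1) is Proposition~\ref{prop:poles}(3). That proposition also shows that $[e]$ is an exponent of $F_v$. If $[e]\notin\B_v$, then $[e]$ is thus a combination of smaller elements of $\B_v$, so $\beta_e\prec[e]$. Hence $[e]\not\le\beta_e$, and Proposition~\ref{prop:poles}(2) gives $o_e(\beta_e)\ge0$.

For (2), let $U\subset H^2(X;\QQ)$ be the annihilator of $[e]$. Intersecting $U$ with the annihilators of the initial segments of $\B_v$ gives a complete flag in $U$. Accordingly, $\nu_v$ takes exactly $r-1$ values on $U\setminus\{0\}$. The omitted value is $\beta_e$, since an element of $U$ that vanishes on all smaller elements of $\B_v$ also vanishes on $\beta_e$. The same applies at $w$. Any two complete flags in a vector space admit a common adapted basis, and such a basis of $U$ gives the bijection.
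\end{proof}

We fix one such bijection for each unoriented edge and call its pairs \emph{matched}.

\section{The harmonic Mukai inequality}\label{sec:ineq}

\begin{theorem}\label{thm:average}
For every non-increasing function $\phi\colon\ZZ_{\ge1}\to\RR_{\ge0}$,
\[
\sum_{v\in V}\ \sum_{\beta\in\B_v}\phi(\m(\beta))\,(\m(\beta)-1)\ \le\ \sum_{v\in V}\ \sum_{\substack{e\in E_v\\ [e]\in\B_v}}\phi(\m(e)).
\]
In particular, some vertex $v$ satisfies $\sum_{\beta\in\B_v}(\m(\beta)-1)\le n$.
\end{theorem}

\begin{proof}
Let $\beta\in\B_v$. By Proposition~\ref{prop:poles}(2), $N_{v,\beta}$ is the product of $\prod_{e\in E_v}\alpha(e)^{o_e(\beta)}$ and a non-zero polynomial. Comparing degrees gives
\begin{equation}\label{eq:degree}
\m(\beta)-1\le-\sum_{e\in E_v}o_e(\beta),
\end{equation}
with equality exactly when that polynomial is constant.

Multiply \eqref{eq:degree} by $\phi(\m(\beta))$, sum over all $v$ and $\beta$, and group the terms on the right by unoriented edges. For a matched pair, oriented as in Lemma~\ref{lem:edge}, we have
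\begin{equation}\label{eq:pair}
\phi(\m(\beta))\,o+\phi(\m(\gamma))\,o'=\phi(\m(\beta))\,(o+o')+\big(\phi(\m(\gamma))-\phi(\m(\beta))\big)\,o'.
\end{equation}
Both summands on the right are non-negative, by Lemma~\ref{lem:edge}(1) and $\m(\gamma)\le\m(\beta)$. So the matched pairs contribute at most zero. The remaining terms are $-\phi(\m(\beta_e))\,o_e(\beta_e)$, one for each oriented edge $e$. By Lemma~\ref{lem:match}(1), such a term equals $\phi(\m(e))$ if $[e]\in\B_v$, and is at most zero otherwise. This proves the inequality. The last assertion is the case $\phi=1$.
\end{proof}

\begin{proof}[Proof of inequality \eqref{eq:main}]
Take $\phi(1)=1$ and $\phi(m)=1/(m-1)$ for $m\ge2$. Theorem~\ref{thm:average} gives
\begin{equation}\label{eq:large}
\#\{(v,\beta):\beta\in\B_v,\ \m(\beta)\ge2\}\le2\sum_{e\in E}\phi(\m(e)).
\end{equation}
If $\beta\in\B_v$ has $\m(\beta)=1$, then $\beta$ is the class of an edge at $v$, by Proposition~\ref{prop:poles}(1) and positivity. Hence
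\begin{equation}\label{eq:small}
\#\{(v,\beta):\beta\in\B_v,\ \m(\beta)=1\}\le2\,\#\{e\in E:\m(e)=1\}.
\end{equation}
Adding \eqref{eq:large} and \eqref{eq:small} gives $r|V|\le2\sum_e\tau(\m(e))$.
\end{proof}

\section{The equality case}\label{sec:eq}

In \S\ref{sec:monomials} and \S\ref{sec:squares} we assume that equality holds in \eqref{eq:main}. We write $\doteq$ for equality up to a non-zero rational factor.

\subsection{The leading coefficients}\label{sec:monomials}

The function $\phi$ used for \eqref{eq:large} is positive. So every estimate in \S\ref{sec:ineq} is an equality, which means the following.
\begin{itemize}
\item[(E1)] The class of every edge at $v$ lies in $\B_v$.
\item[(E2)] Distinct edges of magnitude one at $v$ have distinct classes.
\item[(E3)] Equality holds in \eqref{eq:degree} for all $v$ and all $\beta\in\B_v$.
\item[(E4)] Both summands on the right of \eqref{eq:pair} vanish for every matched pair.
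\end{itemize}
By (E1), the distinct edge classes at a vertex are linearly independent. In particular, \emph{the three edges of a triangle have the same class}.

\begin{lemma}\label{lem:types}
Each $\beta\in\B_v$ is of one of the following types.
\begin{itemize}
\item[(a)] $\m(\beta)=1$, there is a unique $e\in E_v$ of class $\beta$, and $N_{v,\beta}\doteq\alpha(e^*)/\alpha(e)$ for an edge $e^*\in E_v\setminus\{e\}$ of magnitude one.
\item[(b)] $\m(\beta)\ge2$, exactly $\m(\beta)-1$ edges $e\in E_v$ have class $\beta$, and $N_{v,\beta}\doteq\prod\alpha(e)^{-1}$, the product being over these edges.
\item[(c)] $\m(\beta)=2$, no edge at $v$ has class $\beta$, and $N_{v,\beta}\doteq\alpha(e)^{-1}$ for an edge $e\in E_v$ of magnitude one.
\end{itemize}
Moreover, for every edge $e=vw$,
\begin{equation}\label{eq:pivot}
\B_w=\{[e]\}\cup\big\{\beta+o_e(\beta)[e]:\beta\in\B_v\setminus\{[e]\}\big\}.
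\end{equation}
If $o_e(\beta)=1$, then $\beta+[e]$ is of type \textup{(c)} at $w$.
\end{lemma}

\begin{proof}
Consider a matched pair along $e$, in the notation of Lemma~\ref{lem:edge}. By (E4), $o=-o'$. If $o'=0$, then $\beta=\gamma$. If $o'>0$, then $\m(\beta)\ge\m(\gamma)+\m(e)$ by Lemma~\ref{lem:edge}(2), while $\phi(\m(\beta))=\phi(\m(\gamma))$ by (E4). The only repeated value of $\phi$ is $\phi(1)=\phi(2)$. Hence $\m(\gamma)=\m(e)=1$ and $\m(\beta)=2$.

Now let $\beta\in\B_v$ and $e\in E_v$ be arbitrary. If $[e]=\beta$, then $o_e(\beta)=-1$. Otherwise $\beta$ is matched along $e$, by (E1). In that case $o_e(\beta)$ can be positive only if $\m(\beta)=\m(e)=1$, and negative only if $\m(\beta)=2$ and $\m(e)=1$. By (E3), $\sum_eo_e(\beta)=1-\m(\beta)$ and $N_{v,\beta}\doteq\prod_e\alpha(e)^{o_e(\beta)}$. Together with (E2), this leaves exactly the three listed types.

In particular, a matched pair with $o'>0$ has $o'=1$ and $o=-1$. Then $\beta=\gamma+[e]$ by Lemma~\ref{lem:edge}(2) and (3), which proves \eqref{eq:pivot}. The coefficient of the larger class in such a pair has a pole along an edge of a different class, so that class is of type (c).
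\end{proof}

For $e\in E_v$, define the \emph{block} of $e$ by
\[
I(e)=\begin{cases}\{e,e^*\}&\text{if }\m(e)=1,\\ \{e'\in E_v:[e']=[e]\}&\text{if }\m(e)\ge2.\end{cases}
\]
The blocks will correspond to the factors of \eqref{eq:Y}.

\subsection{Squares}\label{sec:squares}

The divisibility argument in the next proof adapts the proof of the local Mukai-type theorem in \cite[\S5.4]{Hol}.

\begin{lemma}\label{lem:square}
Let $e=vw$ be an edge whose class $\beta$ is irreducible.
\begin{enumerate}
\item There is a bijection $vv'\mapsto ww'$ from $E_v\setminus I(e)$ to $E_w\setminus I(\bar e)$ such that $\alpha(ww')=\alpha(vv')$, $[ww']=[vv']$, and $v'w'$ is an edge of class $\beta$. Moreover, $o_e([vv'])=0$.
\item If $\m(e)\ge2$, then $I(\bar e)$ consists of $\bar e$ and the edges $wu$ with $vu\in I(e)\setminus\{e\}$. Their weights are $\alpha(wu)=\alpha(vu)-\alpha(e)$.
\item If $\m(e)=1$, then $\alpha(\bar e^{\,*})=\alpha(e^*)+\alpha(e)$.
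\end{enumerate}
\end{lemma}

\begin{proof}
For distinct vertices $u,u'$, put $G(u,u')=GW^\beta(\Th_u,\Th_{u'})\in S$. Every tree of class $\beta$ is a single edge of degree one. Hence $G(u,u')\ne0$ if and only if $uu'$ is an edge of class $\beta$. Also $G(v,w)=-\alpha(e)^2\kappa(e,1)$, which has degree $n+1-\m(e)$.

Suppose that $vv'$ is an edge whose class is not $\beta$. Then $v'$ is not adjacent to $w$, because the edges of a triangle have the same class. So $G(v',w)=0$, and $\alpha(vv')$ divides $G(v,w)$ by \eqref{eq:thom}. The same holds with $v$ and $w$ exchanged.

\textit{Claim: The weights of $E_v\setminus I(e)$ agree, up to order and non-zero scalars, with those of $E_w\setminus I(\bar e)$. Each of them divides $G(v,w)$ exactly once.}

\textit{Proof of Claim:} If $\m(e)\ge2$, both sets have $n+1-\m(e)$ elements. Comparing degrees gives
\begin{equation}\label{eq:G}
G(v,w)\doteq\prod_{f\in E_v\setminus I(e)}\alpha(f)\doteq\prod_{f\in E_w\setminus I(\bar e)}\alpha(f),
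\end{equation}
and the Claim follows from unique factorisation.

If $\m(e)=1$, then only one tree contributes to $N_{v,\beta}$, by (E2). It gives $N_{v,\beta}=\alpha(e)^2\kappa(e,1)/\Pi_w$. Thus $G(v,w)=-\Pi_wN_{v,\beta}$, and symmetrically $G(v,w)=-\Pi_vN_{w,\beta}$. By Lemma~\ref{lem:types}(a),
\[
G(v,w)\doteq\alpha(e^*)\alpha(\bar e^{\,*})\prod_{f\in E_v\setminus I(e)}\alpha(f)\doteq\alpha(e^*)\alpha(\bar e^{\,*})\prod_{f\in E_w\setminus I(\bar e)}\alpha(f).
\]
So the two products over $f$ have the same linear factors. By pairwise independence at $v$ and at $w$, none of these factors is proportional to $\alpha(e^*)$ or to $\alpha(\bar e^{\,*})$. This proves the Claim.

(1) Let $vv'\notin I(e)$, and let $ww'\notin I(\bar e)$ be the edge with $\alpha(ww')=\lambda\alpha(vv')$ for some $\lambda\ne0$. We have $v'\ne w'$, since $v'$ is not adjacent to $w$. By \eqref{eq:thom}, $\alpha(vv')^2$ divides
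\[
GW^\beta(\Th_v-\Th_{v'},\,\Th_w-\Th_{w'})=G(v,w)+G(v',w').
\]
It does not divide $G(v,w)$, so $G(v',w')\ne0$. Hence $v'w'$ is an edge of class $\beta$.

Relation \eqref{eq:loop} for the closed path $vww'v'v$ gives $\lambda[ww']\equiv[vv']$ modulo $\QQ\beta$. By (E1) and \eqref{eq:pivot}, both $[ww']$ and $[vv']+o_e([vv'])\beta$ belong to $\B_w\setminus\{\beta\}$. This set is linearly independent modulo $\beta$. Therefore the two classes coincide and $\lambda=1$. Finally, $o_e([vv'])\in\{0,1\}$ by Lemma~\ref{lem:types}. The value $1$ would make $[ww']$ a class of type (c) at $w$, which is impossible for the class of an edge at $w$. So $o_e([vv'])=0$ and $[ww']=[vv']$.

(2) Let $vu\in I(e)\setminus\{e\}$. By \eqref{eq:G}, $\alpha(vu)$ does not divide $G(v,w)$, so $G(u,w)\ne0$ by \eqref{eq:thom}. Thus $wu$ is an edge of class $\beta$, and \eqref{eq:loop} gives its weight. Since $|I(e)|=|I(\bar e)|$, these edges and $\bar e$ exhaust $I(\bar e)$.

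(3) By (1), equation \eqref{eq:magnitude} reduces to $2\alpha(e)+\alpha(e^*)-\alpha(\bar e^{\,*})=\alpha(e)$.
\end{proof}

Classes of magnitude one are irreducible by positivity, so Lemma~\ref{lem:square} applies to them. We use this to show that it applies to every edge.

\begin{lemma}\label{lem:irred}
Every edge class is irreducible.
\end{lemma}

\begin{proof}
Let $\F_v\subset\B_v$ be the set of classes of type (b). We first show that $\F_v=\F_w$ for every edge $e=vw$. If $\m(e)=1$, this follows from Lemma~\ref{lem:square}(1).

Let $\m(e)\ge2$. Then $\B_v=\B_w$ by Lemma~\ref{lem:types}. Suppose that $\beta\in\F_v\setminus\F_w$. Then $\beta$ has type (c) at $w$. By \eqref{eq:pivot}, there is an edge $wu$ of magnitude one whose class $\eta$ satisfies $\eta,\beta-\eta\in\B_u$. Apply Lemma~\ref{lem:square}(1) to the edge $wu$ and to $wv\notin I(wu)$. We obtain a vertex $u'$ and edges $vu'$ and $uu'$ of classes $\eta$ and $[e]$. Then
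\[
\beta\in\F_v=\F_{u'}\subset\B_{u'}=\B_u.
\]
So the basis $\B_u$ contains $\beta$, $\eta$ and $\beta-\eta$, a contradiction. By symmetry, $\F_v=\F_w$.

Thus $\F=\F_v$ is independent of $v$. By \eqref{eq:pivot}, so is the span $W$ of $\B_v\setminus\F$. We obtain a decomposition $H_2(X;\QQ)=W\oplus\bigoplus_{\beta\in\F}\QQ\beta$, and every edge class lies in $W$ or in $\F$. If $\beta\in\F$ is a sum of edge classes, then one summand must be $\beta$ itself. By positivity there is no other summand.
\end{proof}

\begin{lemma}\label{lem:blocks}
The blocks form a partition of each set $E_v$, and the bijections of Lemma~\ref{lem:square}\textup{(1)} send blocks to blocks.
\end{lemma}

\begin{proof}
Both assertions are clear for edges of magnitude at least two. Let $f\in E_v$ have magnitude one and put $e=f^*$. Then $o_e([f])=1$, so $f\in I(e)$ by Lemma~\ref{lem:square}(1). Hence $f^{**}=f$, which proves the first assertion.

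Now let $e=vw$ be any edge, of class $\beta$. Let $\{vu_1,vu_2\}$ be a block of magnitude one different from $I(e)$, with classes $\eta_1,\eta_2$. Let $wu_1'$ and $wu_2'$ be the images of these edges, and suppose that $(wu_1')^*\ne wu_2'$. Then \eqref{eq:pivot} along $wu_2'$ gives $\eta_1\in\B_{u_2'}$. The edge $u_2'u_2$ has class $\beta$, so $\B_{u_2}$ contains $\beta$ and $\eta_1+j\beta$ for some integer $j$. On the other hand, \eqref{eq:pivot} along $vu_2$ shows that $\B_{u_2}$ contains $\eta_2$ and $\eta_1+\eta_2$. As $\beta,\eta_1,\eta_2$ are linearly independent, we have found four distinct elements of a basis in a three-dimensional space. This is a contradiction.
\end{proof}

\subsection{The product structure}

\begin{proposition}\label{prop:product}
Equality holds in \eqref{eq:main} if and only if $\G$ is modelled on a product \eqref{eq:Y}.
\end{proposition}

\begin{proof}
Suppose that $\G$ is modelled on $Y$. Then $X$ and $Y$ have the same magnitudes, by \eqref{eq:magnitude}. They have the same Betti numbers, by counting negative weights. At a vertex of $Y$, each factor $\CP^{n_i}$ contributes $n_i\tau(n_i+1)=1$ to $\sum_e\tau(\m(e))$, and each factor $\dP$ contributes $2\tau(1)=4$. The total is $b_2(Y)$, so equality holds.

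Conversely, suppose that equality holds. Fix a generic $\xi\in\Lie(T)$, and let $v_0$ be the unique vertex whose weights are all positive on $\xi$. Let $Y$ be the product with one factor $\CP^{m-1}$ for each block of magnitude $m\ge2$ at $v_0$, and one factor $\dP$ for each block of magnitude one. At each vertex of $Y$, group the edges into blocks according to the factors. Choose a vertex $y_0$ of $Y$ and a bijection $E_{y_0}\to E_{v_0}$ that respects blocks and magnitudes. The weights at $y_0$ form a basis of $\Lie(T_Y)^\vee$, so this bijection determines a linear surjection $\psi\colon\Lie(T_Y)^\vee\to\Lie(T)^\vee$.

Call a pair of vertices $(y,v)$ \emph{compatible} if there is a bijection $E_y\to E_v$ that respects blocks and magnitudes and under which $\alpha=\psi\circ\alpha_Y$. Such a bijection is unique, since the weights at $v$ are distinct. Lemmas~\ref{lem:square}--\ref{lem:blocks} compute the weights, magnitudes and blocks at the end of any edge of $\G$ from those at its start. The graph of $Y$ obeys the same rules: parts (2) and (3) of Lemma~\ref{lem:square} describe the standard simplex and hexagon, and part (1) says that the other factors are unaffected. Hence corresponding edges at a compatible pair lead to a compatible pair, at which the reversed edges correspond.

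The compatible pairs thus form a graph. Its connected component $\mathcal Z$ through $(y_0,v_0)$ is a covering of $\G$ and of the graph of $Y$. If $(y_0,v)\in\mathcal Z$, then all weights at $v$ are positive on $\xi$, so $v=v_0$. If $(y,v_0)\in\mathcal Z$, then the linear function $\langle\psi(\cdot),\xi\rangle$ increases along every edge of a moment polytope of $Y$ at $y$. So $y$ is its unique minimum, and $y=y_0$. Both coverings therefore have degree one, and $\G$ is modelled on $Y$.
\end{proof}

The following proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:cohomology}
If $\G$ is modelled on a projective toric manifold $Y$, then there is a ring isomorphism $H^*(Y;\ZZ)\cong H^*(X;\ZZ)$ that preserves Chern classes, integrals over the whole space, and degrees on corresponding edges.
\end{proposition}

\begin{proof}
The map $\psi$ sends a basis of the weight lattice of $T_Y$ to weights of $T$, so it comes from a homomorphism $T\to T_Y$. The resulting $T$-action on $Y$ has the same labelled graph as $X$. By \eqref{eq:gkm}, we obtain an isomorphism of rational cohomology rings with the stated properties.

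A class of degree two is integral exactly when its degree on each edge is an integer. So the isomorphism identifies the integral lattices in degree two. Since $H^*(Y;\ZZ)$ is generated in degree two, it maps into $H^*(X;\ZZ)$. Both lattices are unimodular for the Poincar\'e pairing, so the map is onto.
\end{proof}

\section{Symplectic and algebraic corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:mukai}]
If $\rho\le1$, the inequality in (1) is trivially strict. If $\rho\ge2$, then $\hind(\G)\ge\rho$, with equality exactly when all edges have magnitude $\rho$. For any positive space, $\hind(\G)\ge3/2$, with equality exactly when all edges have magnitude one. So (1) and (2) follow from Theorem~\ref{thm:main}.

Let $c$ be the average number of edges of magnitude greater than $\rho$ at a vertex. If $\rho\ge2$, then $(\rho-1)\tau(m)\le1-1/\rho$ for $m>\rho$, and \eqref{eq:main} gives $(\rho-1)b_2(X)\le n-c/\rho$. If $\rho=1$, then $\tau(m)\le1$ for $m>1$, and \eqref{eq:main} gives $b_2(X)\le2n-c$. This proves (3).
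\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
We may assume that the torus acts effectively. With an invariant K\"ahler form and the action of the maximal compact subtorus, $X$ is a positive Hamiltonian GKM space. So \eqref{eq:main} holds. If $X$ is isomorphic to a product $Y$ as in \eqref{eq:Y}, then the acting torus is conjugate into the standard maximal torus of $\mathrm{Aut}(Y)$. Hence $\G$ is modelled on $Y$ and equality holds.

Suppose conversely that equality holds, so that $\G$ is modelled on such a product $Y=\prod_iY_i$. Let $L_i\in\mathrm{Pic}(X)=H^2(X;\ZZ)$ correspond to $-K_{Y_i}$ under Proposition~\ref{prop:cohomology}. Then $\sum_iL_i=-K_X$. Each $L_i$ is non-negative on the edges. It is therefore nef, because the torus action degenerates every curve to an effective sum of edges. By the basepoint-free theorem \cite[Theorem 3.3]{KM}, there is a morphism $\pi_i\colon X\to Z_i$ with connected fibres onto a normal projective variety such that $L_i=\pi_i^*A_i$ for an ample line bundle $A_i$.

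Kodaira vanishing, Riemann--Roch and Proposition~\ref{prop:cohomology} give
\[
h^0(Z_i,kA_i)=h^0(X,kL_i)=\chi(X,kL_i)=h^0(Y_i,-kK_{Y_i})\qquad(k\ge0).
\]
So $(Z_i,A_i)$ has the same dimension and degree as $(Y_i,-K_{Y_i})$. The morphism $(\pi_i)_i\colon X\to\prod_iZ_i$ is finite, because $\sum_iL_i$ is ample, and its target has dimension $n$. It has degree one, because $(-K_X)^n=(-K_Y)^n=(\sum_iA_i)^n$. As the target is normal, it is an isomorphism.

Thus each $Z_i$ is smooth and $-K_{Z_i}=A_i$. If $Y_i=\dP$, then $Z_i$ is a del Pezzo surface of degree six, so $Z_i\cong\dP$. If $Y_i=\CP^{n_i}$, then $Z_i$ is a Fano manifold of dimension $n_i$ whose anticanonical class is divisible by $n_i+1$. So $Z_i\cong\CP^{n_i}$ by the Kobayashi--Ochiai theorem \cite{KO}.
\end{proof}

\section{Reflexive Delzant polytopes}\label{sec:poly}

A lattice polytope $\Delta\subset\RR^n$ is \emph{Delzant} if the primitive edge vectors at each vertex form a basis of $\ZZ^n$. It is \emph{reflexive} if the origin is an interior point at lattice distance one from every facet. The \emph{affine length} of an edge is the number of its lattice points minus one.

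A reflexive Delzant polytope is the moment polytope of a toric manifold $X$ with $[\omega]=c_1(TX)$. The GKM graph of $X$ is the $1$-skeleton of $\Delta$, the weights are the primitive edge vectors, and $\m(e)=L(e)$; see \cite[\S3]{GHS}.

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
We have $|V|=f_0$ and $b_2(X)=f_{n-1}-n$, so the inequality is \eqref{eq:main}. The products in the statement are the reflexive moment polytopes of the manifolds \eqref{eq:Y}, and they attain equality.

Conversely, suppose that equality holds. Then $\G$ is modelled on a product $Y$ as in \eqref{eq:Y}. The map $\psi$ sends a lattice basis to a lattice basis, so it lies in $\mathrm{GL}_n(\ZZ)$. In a reflexive Delzant polytope, each vertex is minus the sum of the primitive edge vectors at that vertex. Hence $\psi$ maps the reflexive moment polytope of $Y$ onto $\Delta$.
\end{proof}

\end{document}
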